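# Semi-discrete quadratic solitons: instability of intersite-centered states and a sharp stability condition for twisted ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the composite solitons of a $\chi^{(2)}$ waveguide array coupled to a $\chi^{(2)}$ slab. For every coupling, mismatch and wavenumber above the linear bands, there is exactly one single-humped site-centered soliton and exactly one single-humped intersite-centered soliton. The former is stable precisely when its power slope is nonnegative, whereas *every* nodeless intersite-centered soliton is unstable. Twisted solitons are all unstable if the linear decay rate of the second harmonic does not exceed that of the fundamental. Otherwise, well-separated twisted pairs of solitons with positive power slope are stable. These results overturn the two anomalous stability properties reported for this system. We also find exactly when there is a power threshold.

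---

Solitons in quadratically nonlinear ($\chi^{(2)}$) media bind a fundamental-frequency (FF) wave to its second harmonic (SH) [1]. In uniform media the positive soliton is unique and nondegenerate [2–4], and families of multi-pulse states have been shown to be unstable [5]. In waveguide arrays, site-centered (*odd*), intersite-centered (*even*) and twisted solitons have been studied numerically and in the limit of strong localization [6–8]. Away from that limit stability is hard to decide, because the force that pins a broad soliton to the lattice is exponentially small. For the cubic lattice, rigorous theories have been developed for weak coupling [9], near the continuum limit [10], and for well-separated pulses [11].

Panoiu, Osgood and Malomed [12] introduced a semi-discrete system, in which one harmonic propagates in an array and the other in a slab. From the Vakhitov–Kolokolov (VK) criterion and simulations they concluded that even solitons, and solitons with a twisted continuous component, are stable almost wherever they exist. These conclusions have since been quoted as distinctive features of the system [13,14]. Here we prove that the first fails for all parameter values. The second fails at every wavenumber for the coupling used in Ref. [12] and any mismatch $\beta\ge-2$. We also establish which solitons are stable. No small parameter is needed for the instability results.

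Let $\varrho>0$ be the coupling constant and $\beta$ the mismatch. In case A the FF is discrete:

$$
i\frac{d\phi_n}{d\zeta}+\varrho(\phi_{n-1}+\phi_{n+1})+\phi_n^*\Psi(n)=0,\qquad
i\Psi_\zeta+\tfrac12\Psi_{\eta\eta}+\beta\Psi+\tfrac12\sum_n\phi_n^2\,\delta(\eta-n)=0. \tag{1}
$$

In case B the SH is discrete:

$$
i\Phi_\zeta+\tfrac12\Phi_{\eta\eta}+\Phi^*\sum_n\psi_n\delta(\eta-n)=0,\qquad
i\frac{d\psi_n}{d\zeta}+\beta\psi_n+\varrho(\psi_{n-1}+\psi_{n+1})+\tfrac12\Phi^2(n)=0. \tag{2}
$$

A *soliton* is a nonzero solution with FF field $Fe^{i\lambda\zeta}$ and SH field $He^{2i\lambda\zeta}$. Here $F,H$ are real, the discrete component is in $\ell^2$, and the continuous one is in the Sobolev space $H^1$. The power is $P=\|F\|^2+2\|H\|^2$. We always assume $\lambda>\lambda_0=\max(\lambda_1,\lambda_2)$, where $\lambda_1,\lambda_2$ are the FF and SH band edges. The table lists them, with the linear decay rates $\alpha$ (FF) and $\gamma$ (SH) and two auxiliary constants.

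| | $\lambda_1$ | $\lambda_2$ | $\alpha$ | $\gamma$ | $c_1$ | $c_2$ |
|---|---|---|---|---|---|---|
| A | $2\varrho$ | $\beta/2$ | $2\varrho\cosh\alpha=\lambda$ | $\sqrt{4\lambda-2\beta}$ | $\varrho$ | $\gamma/(2\sinh\gamma)$ |
| B | $0$ | $\varrho+\beta/2$ | $\sqrt{2\lambda}$ | $2\varrho\cosh\gamma=2\lambda-\beta$ | $\alpha/(2\sinh\alpha)$ | $\varrho$ |

For $\kappa>0$ put $(D_\kappa w)_n=2\cosh\kappa\,w_n-w_{n-1}-w_{n+1}$. Its inverse $G_\kappa$ has the positive entries $e^{-\kappa|n-m|}/(2\sinh\kappa)$. A continuous function that solves $w''=\kappa^2w$ between the sites is determined by its site values, and

$$
\tfrac12\int(w'^2+\kappa^2w^2)\,d\eta=\frac{\kappa}{2\sinh\kappa}\langle w,D_\kappa w\rangle .
$$

With $F(n)=\sqrt{2c_1c_2}\,u_n$ and $H(n)=c_1v_n$, both stationary problems therefore reduce exactly to

$$
D_\alpha u=uv,\qquad D_\gamma v=u^2. \tag{3}
$$

Thus $v>0$. Either $u$ changes sign, or it has a strict sign. In the latter case we take $u>0$ and call the soliton *nodeless*. Both components decay exponentially, by the maximum principle.

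Let $L_0$ be the positive definite operator formed by the linear terms of the stationary equations. It is the direct sum of $c_1D_\alpha$ and $\frac12(\gamma^2-\partial_\eta^2)$ in case A, and of $\frac12(\alpha^2-\partial_\eta^2)$ and $c_2D_\gamma$ in case B. A perturbation $x+iy$ of $(F,H)$, with $x,y\propto e^{\sigma\zeta}$, obeys

$$
\sigma x=L_-y,\quad \sigma y=-L_+x,\qquad
\langle x,L_\pm x\rangle=\langle x,L_0x\rangle-\sum_n\big(\pm Hx_1^2+2Fx_1x_2\big)(n). \tag{4}
$$

The sum is a compact form relative to $L_0$, so the essential spectra of $L_\pm$ are positive. A soliton is *unstable* if there is an eigenvalue with $\operatorname{Re}\sigma>0$, and (spectrally) *stable* otherwise. Phase invariance gives $L_-Z=0$ for $Z=(F,2H)$.

Split the continuous component of $x$ into the above interpolant of its site values and a remainder that vanishes at all sites. These parts are $L_0$-orthogonal. Put $x_1(n)=\sqrt{2c_1c_2}\,p_n$ and $x_2(n)=c_1q_n$. Then $\langle x,L_\pm x\rangle$ is a positive definite form in the remainder plus $2c_1^2c_2\,Q_\pm$, where

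$$
Q_\pm(p,q)=\langle p,(D_\alpha\mp v)p\rangle+\tfrac12\langle q,D_\gamma q\rangle-2\sum upq. \tag{5}
$$

Hence $L_\pm$ and $Q_\pm$ have the same numbers of negative and zero directions.

We shall use the ground-state substitution. If a bounded symmetric matrix $M$ has nonpositive off-diagonal entries, and $Y>0$ satisfies $MY\ge0$, then

$$
\langle w,Mw\rangle=\sum_i\frac{(MY)_i}{Y_i}w_i^2+\sum_{i<j}|M_{ij}|Y_iY_j\Big(\frac{w_i}{Y_i}-\frac{w_j}{Y_j}\Big)^2\ge0. \tag{6}
$$

With $Y=v$, this shows for every soliton that

$$
R(p,s):=\sum vp^2-2\sum ups+\langle s,D_\gamma s\rangle=\sum v\Big(p-\frac{us}{v}\Big)^2+\Big\langle s,\Big(D_\gamma-\frac{u^2}{v}\Big)s\Big\rangle\ge0, \tag{7}
$$

with equality only for multiples of $(u,v)$. For a nodeless soliton, (6) also gives $D_\alpha-v\ge0$. Since $Q_-(p,2s)=\langle p,(D_\alpha-v)p\rangle+2R(p,s)$, nodeless solitons satisfy the hypothesis of the following classical criterion [15,16].

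**Lemma 1.** *Suppose $L_-\ge0$, with kernel spanned by $Z$. The soliton is unstable if and only if $\langle x,L_+x\rangle<0$ for some $x\perp Z$. In that case there is a real eigenvalue $\sigma>0$.*

*Proof.* An eigenvector with $\sigma\neq0$ has $x\perp Z$ and $\sigma^2\langle x,L_-^{-1}x\rangle=-\langle x,L_+x\rangle$. This proves necessity.

Conversely, minimize $\langle x,L_+x\rangle$ over $x\perp Z$ with $\langle x,L_-^{-1}x\rangle=1$. Minimizing sequences are bounded in the energy norm, because $\|x\|^4\le\langle x,L_-x\rangle$ under this constraint. By weak lower semicontinuity the negative minimum $-\sigma^2$ is attained. The minimizer and $y=-L_+x/\sigma$ solve (4). For a soliton with a reflection symmetry, the minimization can be done within either parity class. ∎

We now consider odd and even solitons. Label the sites by $\mathbb Z$ in the odd case and by $\mathbb Z+\frac12$ in the even case, so that $u_{-n}=u_n$. Let $n_0=0$ or $\frac12$, respectively. A soliton is *single-humped* if it is nodeless and $u$ is nonincreasing for $n\ge0$.

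**Theorem 1.** *The following hold in cases A and B, for all $\varrho>0$, $\beta$ and $\lambda>\lambda_0$.*

*(i) There is exactly one single-humped odd soliton and exactly one single-humped even soliton.*

*(ii) Every nodeless even soliton is unstable. It has an antisymmetric mode with real $\sigma>0$.*

*(iii) The single-humped odd solitons form a smooth family in $\lambda$, and are stable if and only if $P'(\lambda)\ge0$. Every other nodeless odd soliton is unstable.*

The proof combines a comparison principle with a sign property in Fourier space. The comparison is related to the oscillation arguments used for the continuous system [2,3]. Call a pair $(p,q)$ *outer* if it is supported on $n>n_0$.

**Lemma 2.** *Let $(u,v)$ be a nodeless symmetric soliton with $Q_+>0$ on nonzero outer pairs.*

*(a) Any nodeless soliton $(\tilde u,\tilde v)$ with the same symmetry, whose form $\tilde Q_+$ is nonnegative on outer pairs, equals $(u,v)$.*

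*(b) On symmetric pairs, $Q_+$ has one negative direction and no zero mode.*

*Proof.* Consider a symmetric $\ell^2$ solution of

$$
(D_\alpha-v)p=aq,\qquad D_\gamma q=2bp, \tag{8}
$$

where $a,b$ are positive symmetric sequences. Summing over $|m|\le n$, and using $(D_\alpha-v)u=0$, gives

$$
2(p_{n+1}u_n-p_nu_{n+1})=-\sum_{|m|\le n}u_ma_mq_m,\qquad
2(q_{n+1}-q_n)=\sum_{|m|\le n}\big[(2\cosh\gamma-2)q_m-2b_mp_m\big].
$$

If $p_{n_0}>0>q_{n_0}$, induction shows that $p$ stays positive and $q$ decreases. This contradicts decay. After an overall change of sign we may therefore assume $p_{n_0},q_{n_0}\ge0$.

(a) The difference $(p,q)=(u-\tilde u,v-\tilde v)$ solves (8) with $a=\tilde u$ and $b=(u+\tilde u)/2$. It is also a zero mode of the matrix $M$ of $Q_++\tilde Q_+$. Let $w$ be its negative part on $n>n_0$. Pair the zero-mode equation with $w$. The off-diagonal entries of $M$ are nonpositive, so $\langle w,Mw\rangle\le0$, and hence $w=0$. Thus $p,q\ge0$. Now $\sum uaq=\langle u,(D_\alpha-v)p\rangle=0$ forces $q=0$, and then $p=0$.

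(b) Let $Q^t$ be $Q_+$ with the last term of (5) multiplied by $t\in[0,1]$. The form $Q^0$ is nonnegative, with a simple isolated zero eigenvalue. For $t>0$, the form $Q^t=tQ_++(1-t)Q^0$ is positive on outer pairs. Its zero modes solve (8) with $a=b=tu$, so the argument for (a) excludes symmetric zero modes. By continuity of eigenvalues, $Q^1$ has at most one symmetric negative direction. It has one, since $Q_+(u,v)=-\frac32\sum u^2v$. ∎

For a symmetric sequence, $\hat u(k)=\sum_nu_ne^{-ikn}$ is a real symmetric function. It is $2\pi$-periodic on $\mathbb Z$, and *antiperiodic* on $\mathbb Z+\frac12$, as in Ref. [10]. Let $\mathcal C$ be the closed cone of nonnegative symmetric $u\in\ell^2$ that are nonincreasing for $n\ge0$, and whose transform is nonnegative and nonincreasing on $(0,\pi)$. Fourier positivity has a long history for continuous solitary waves [17,18]. The iteration below is of Petviashvili's type [19], with a convexity argument as in Ref. [20].

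**Lemma 3.** *On each lattice there is a soliton with $u,v\in\mathcal C$. Any such soliton has $\hat u,\hat v>0$ on $(-\pi,\pi)$, and on $\mathbb Z$ also at $\pm\pi$.*

*Proof.* First, $G_\kappa$ preserves $\mathcal C$. Its symbol $1/(2\cosh\kappa-2\cos k)$ is positive and decreasing on $(0,\pi)$. Moreover, differences of neighboring values of $u$ form an antisymmetric sequence, and on such sequences $G_\kappa$ has a positive half-line kernel. Thus $G_\kappa u$ is *strictly* decreasing for $n\ge0$ whenever $u\neq0$ is symmetric and nonincreasing there.

Second, $\mathcal C$ is closed under products, because

$$
\widehat{uw}(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat u(t)\hat w(k-t)\,dt .
$$

The convolution of two symmetric nonincreasing functions, on the line or on the circle, is again of that kind. (Decompose them into indicator functions of centered intervals.) This settles the periodic case. In the antiperiodic case the integral equals $r(k)-r(2\pi-k)$, where $2\pi r$ is the convolution on the line of the two transforms cut off to $(-\pi,\pi)$. This difference is nonnegative and nonincreasing on $(0,\pi)$.

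Consequently $Tu=G_\alpha(u\,G_\gamma u^2)$ preserves $\mathcal C$, and its nonzero fixed points are solitons. Put $\|u\|_\alpha^2=\langle u,D_\alpha u\rangle$ and $N(u)=\langle u^2,G_\gamma u^2\rangle$. The functional $N$ is convex, since

$$
\sqrt{N(u)}=\max\Big\{\sum wu^2:\ w\ge0,\ \langle w,D_\gamma w\rangle=1\Big\}.
$$

Its gradient in the $\alpha$-inner product is $4Tu$. Start from a normalized $u^0\in\mathcal C$ and set $u^{j+1}=Tu^j/\|Tu^j\|_\alpha$. Convexity and $\|Tu^j\|_\alpha\ge N(u^j)$ give

$$
N(u^{j+1})-N(u^j)\ge2N(u^j)\,\|u^{j+1}-u^j\|_\alpha^2 .
$$

As $N$ is bounded on the unit sphere, $u^{j+1}-u^j\to0$. Monotonicity gives $u^j_n=O((1+|n|)^{-1/2})$ uniformly in $j$, so a subsequence converges in $\ell^4$. The map $T:\ell^4\to\ell^2$ is continuous, so the convergence also holds in $\ell^2$. The limit is a positive multiple of a fixed point $u\in\mathcal C$. Since $\|u\|_\alpha^2=N(u)=\sum u^2v$, we also obtain

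$$
\sum u^2v\le\|u^0\|_\alpha^4/N(u^0). \tag{9}
$$

Admissible starting points are the multiples of $e^{-\varepsilon|n|}$, for any $\varepsilon>0$. The transform of this sequence is $\sinh\varepsilon/(\cosh\varepsilon-\cos k)$ on $\mathbb Z$, and $2\sinh(\varepsilon/2)\cos(k/2)/(\cosh\varepsilon-\cos k)$ on $\mathbb Z+\frac12$.

Finally, $\hat u$ and $\hat v$ are analytic, nonnegative and nonincreasing on $(0,\pi)$, so they cannot vanish there. On $\mathbb Z$, Eq. (3) and the convolution formula give positivity at $\pi$ too. ∎

*Proof of Theorem 1.* Take a soliton from Lemma 3. Let $\theta,\omega$ be real antisymmetric $2\pi$-periodic functions, and define real antisymmetric sequences by $\hat p=i\theta\hat u$ and $\hat q=i\omega\hat v$. On $(-\pi,\pi)^2$ put

$$
d\mu=(2\pi)^{-2}\,\hat u(k_1)\hat u(k_2)\hat v(k_1+k_2)\,dk_1dk_2 .
$$

Write $\theta_j=\theta(k_j)$ and $\omega_{12}=\omega(k_1+k_2)$. Parseval's identity and (3) give

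$$
\langle p,D_\alpha p\rangle=\int\theta_1^2\,d\mu,\quad
\sum vp^2=-\int\theta_1\theta_2\,d\mu,\quad
\langle q,D_\gamma q\rangle=\int\omega_{12}^2\,d\mu,\quad
\sum upq=\int\theta_1\omega_{12}\,d\mu .
$$

Symmetrizing in $k_1,k_2$, we find

$$
Q_+(p,q)=\tfrac12\int(\theta_1+\theta_2-\omega_{12})^2\,d\mu . \tag{10}
$$

*Even solitons.* Choose $\theta(k)=\omega(k)=k$ on $(-\pi,\pi)$. The bracket in (10) vanishes for $|k_1+k_2|<\pi$ and equals $\pm2\pi$ elsewhere. There, antiperiodicity makes $\hat v(k_1+k_2)$ negative. Hence

$$
Q_+(p,q)=-\iint_{\substack{k_1,k_2<\pi\\ k_1+k_2>\pi}}\hat u(k_1)\,\hat u(k_2)\,\hat v(2\pi-k_1-k_2)\,dk_1dk_2<0. \tag{11}
$$

Next take any single-humped even soliton, and put $w_n=u_{n-1}-u_n$ and $z_n=v_{n-1}-v_n$. These vanish at $n=\frac12$. They are positive for $n\ge\frac32$, because $v=G_\gamma u^2$ and $u=G_\alpha(uv)$ are strictly decreasing. By (3),

$$
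(D_\alpha-v)w-uz=wz>0,\qquad \tfrac12D_\gamma z-uw=\tfrac12w^2>0\qquad(n\ge\tfrac32).
$$

Identity (6) shows that $Q_+$ is positive on outer pairs. Lemma 2(a) now proves uniqueness.

Suppose that some nodeless even soliton had $Q_+\ge0$ on antisymmetric pairs. By antisymmetric extension, $Q_+\ge0$ on outer pairs. Lemma 2(a) would identify it with the soliton of Lemma 3, contradicting (11). So each nodeless even soliton has an antisymmetric negative direction. That direction is orthogonal to $Z$, and Lemma 1 proves (ii).

*Odd solitons.* Now $\hat u,\hat v$ are bounded below by a positive constant. Thus $\mu$ has a positive density, and (10) covers all antisymmetric pairs, with $\theta,\omega\in L^2$. If (10) vanishes, then $\theta_1+\theta_2=\omega_{12}$ almost everywhere. Integrating over $k_2$ gives $\theta=0$, and then $\omega=0$. Hence $Q_+$ is positive on antisymmetric pairs, and therefore on outer pairs.

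By Lemma 2, the soliton $u_*$ in $\mathcal C$ is unique, and its $L_+$ is invertible with one negative direction. As in the even case, any other nodeless odd soliton has an antisymmetric negative direction and is unstable.

The implicit function theorem continues $u_*$ in $\lambda$. Nearby solutions remain nodeless by the maximum principle, and their $Q_+$ remains positive on antisymmetric pairs. So they are the corresponding $u_*$, and the family is smooth. Differentiation gives $L_+\partial_\lambda(F,H)=-Z$, whence

$$
P'(\lambda)=-2\langle Z,L_+^{-1}Z\rangle. \tag{12}
$$

An invertible form with one negative direction is nonnegative on $Z^\perp$ exactly when $\langle Z,L_+^{-1}Z\rangle\le0$. Lemma 1 gives the criterion in (iii).

It remains to show that every single-humped odd soliton $u$ equals $u_*$. For positive symmetric sequences, write $w\preceq w'$ if $w'/w$ is nondecreasing for $n\ge0$. Products preserve this order. So does $G_\kappa$, by the Cauchy–Binet formula [21]: up to positive column weights, its kernel on symmetric sequences is $\cosh(\kappa\min(n,m))\,e^{-\kappa\max(n,m)}$, whose $2\times2$ minors are nonnegative. Hence $T$ preserves the order.

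For $n\ge0$, Eq. (3) and strict monotonicity give

$$
1<u_n/u_{n+1}<2\cosh\alpha,\qquad u_n/u_{n+1}\ge2\cosh\alpha-1-v_{n+1}.
$$

Thus $e^{-\varepsilon|n|}\preceq u\preceq e^{-\varepsilon'|n|}$ for some $\varepsilon,\varepsilon'>0$. Iterate $T$. The middle term is fixed, while the normalized iterates of both bounds accumulate at multiples of $u_*$, by the proof of Lemma 3. Therefore $u/u_*$ is constant, and homogeneity gives $u=u_*$. ∎

We next turn to the power threshold, which Ref. [12] associated with case B only. In both cases its presence is decided by the mismatch.

**Theorem 2.** *Let $P_{\min}$ be the infimum of the power along the single-humped odd family. Then $P_{\min}=0$ if and only if $\lambda_1\ge\lambda_2$. This means $\beta\le4\varrho$ in case A and $\beta\le-2\varrho$ in case B. Every power above $P_{\min}$ is carried by a stable odd soliton.*

*Proof.* Put $h=\max_nH(n)$. Pairing the first equation of (3) with $u$ gives $h\ge c_1(2\cosh\alpha-2)$.

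In case A, $H(\eta)=\sum_nF_n^2e^{-\gamma|\eta-n|}/(2\gamma)$. Hence $\|F\|^2\ge2\gamma h$ and $\|H\|^2\ge h^2/\gamma$, so $P\ge4h^{3/2}$. In case B, simply $P\ge2h^2$. Thus

$$
P\ge4(\lambda-2\varrho)^{3/2}\quad\text{(A)},\qquad P\ge4\lambda\tanh^2\sqrt{\lambda/2}\quad\text{(B)}. \tag{13}
$$

In particular $P\to\infty$ as $\lambda\to\infty$, and $P_{\min}>0$ if $\lambda_2>\lambda_1$.

Let $\lambda_1\ge\lambda_2$ and $\lambda\downarrow\lambda_1$. Then $\lambda-\lambda_1\asymp\alpha^2$, $\lambda-\lambda_2\asymp\gamma^2$, and $\alpha=O(\gamma)$. For $w=e^{-\alpha|n|}$ we have $\|w\|_\alpha^2=2\sinh\alpha$, and the Cauchy–Schwarz inequality gives

$$
N(w)\ge\frac{(\sum w^4)^2}{\langle w^2,D_\gamma w^2\rangle}\ge\frac{\text{const}}{\alpha(\alpha^2+\gamma^2)} .
$$

By (9), $I=\sum_nF(n)^2H(n)=O(\alpha^3\gamma^2)$. Pairing the stationary equations with $F$ and $H$ gives $(\lambda-\lambda_1)\|F\|^2\le I$ and $4(\lambda-\lambda_2)\|H\|^2\le I$. So $P=O(\alpha\gamma^2)\to0$.

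Finally, given a power above $P_{\min}$, take the largest $\lambda$ at which it is attained. There $P'\ge0$, and Theorem 1(iii) applies. ∎

Finally, we consider twisted solitons, whose FF component is antisymmetric. Their stability is governed by the two decay rates.

**Theorem 3.** *The following hold in cases A and B, for all $\varrho>0$, $\beta$ and $\lambda>\lambda_0$.*

*(i) For every large integer $m$ there is a twisted soliton close to an out-of-phase pair of single-humped odd solitons centered at $\pm m$.*

*(ii) If $\alpha\ge\gamma$, every soliton whose FF component changes sign is unstable, with real $\sigma>0$. No assumption is made on its symmetry or on the number and spacing of its humps.*

*(iii) If $\alpha<\gamma$ and the odd soliton has $P'(\lambda)>0$, the solitons in (i) are stable for all large $m$.*

In case B, $\alpha\ge\gamma$ means $2\varrho\cosh\sqrt{2\lambda}\ge2\lambda-\beta$. The left side is at least $2\varrho+2\varrho\lambda$. So the condition holds *for every* $\lambda$ when $\varrho\ge1$ and $\beta\ge-2\varrho$. This includes the type-B twisted soliton displayed in Ref. [12], with $\varrho=1$, $\beta=0$, $\lambda=3.6$. In case A with $\varrho=1$ and $\beta\le4$, one has $\gamma^2\ge8(\cosh\alpha-1)\ge4\alpha^2$, and stable twisted solitons do exist.

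*Proof.* (i) Let $W$ be the odd soliton. Let $U_+$ be the shift by $m$, and let $U_-$ be the shift by $-m$ combined with a sign change of the FF component. Both commute with $L_0$. For a compact self-adjoint operator $S$, put

$$
S^{(m)}=U_+SU_+^*+U_-SU_-^* .
$$

As $m\to\infty$, $U_+^*U_-\to0$ weakly, so the product of the two terms tends to zero in norm. Hence the eigenvalues of $S$ away from zero appear twice in $S^{(m)}$, up to $o(1)$, and no others appear. Polynomial approximation also gives

$$
g\big(S^{(m)}+o(1)\big)=g(S)^{(m)}+o(1)\qquad\text{for continuous } g \text{ with } g(0)=0. \tag{14}
$$

Write $L_\pm=L_0-V_\pm$ and $C=L_0^{-1/2}V_+L_0^{-1/2}$. For $W$, the compact operator $C$ has one eigenvalue above $1$ and none equal to $1$. Since $V_\pm$ is linear in the profile, the corresponding operator for $U_+W+U_-W$ is $C^{(m)}$. So $L_+$ is uniformly invertible at this approximate solution, whose residual tends to zero.

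The Newton–Kantorovich theorem gives a locally unique soliton within $o(1)$ in the energy norm. By uniqueness, its $u$ is antisymmetric and its $v$ is symmetric. Its $L_+$ is invertible, with exactly two negative directions.

(ii) Put $\delta=\cosh\alpha-\cosh\gamma\ge0$. The triangle inequality and (3) give $D_\alpha|u|\le v|u|$. Equality cannot hold at every site. Otherwise the positive part $u^+$ would satisfy $u^+=G_\alpha(vu^+)>0$ everywhere. Therefore

$$
(D_\gamma+|u|)(v-|u|)=\big(v|u|-D_\alpha|u|\big)+2\delta|u|
$$

is nonnegative and not identically zero. The maximum principle gives $v>|u|$.

With $\xi=s+p$ and $\xi'=s-p$, expansion of (5) yields

$$
Q_-(p,2s)=R(p,s)+\tfrac12\Big[\langle\xi,(D_\gamma-u)\xi\rangle+\langle\xi',(D_\gamma+u)\xi'\rangle+\delta\sum(\xi-\xi')^2\Big]. \tag{15}
$$

Because $\delta\ge0$, the matrix of the bracket has nonpositive off-diagonal entries. By (3) it annihilates the *positive* vector $(v+u,v-u)$. The bracket is thus nonnegative by (6). Together with (7), this shows that $L_-\ge0$ with kernel spanned by $Z$, even though $u$ has nodes.

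The form of $D_\alpha-v$ is nonpositive on $|u|$, which is not a zero mode. So this operator has a negative eigenvalue, with an eigenvector $w$. For every nonzero $p$ in the span of $u$ and $w$,

$$
Q_+\big(p,2G_\gamma(up)\big)=\langle p,(D_\alpha-v)p\rangle-2\langle up,G_\gamma(up)\rangle<0 .
$$

Indeed, the first term is negative unless $p\propto u$, and then the second is. This two-dimensional negative subspace contains a nonzero vector orthogonal to $Z$. Lemma 1 applies.

(iii) We first show that $L_-$ now has a negative direction. Fix $\gamma'$ and $\alpha'<\alpha$ with $\alpha<\gamma'<\min(\gamma,2\alpha')$. On $n\ge1$, we have $v_n<2\cosh\alpha-2\cosh\alpha'$ except within a fixed distance of $m$, and there $u_n>0$. The maximum principle gives

$$
0<u_n\le\text{const}\cdot e^{-\alpha'|n-m|}\qquad(n\ge1),
$$

uniformly for large $m$. From $v=G_\gamma u^2$ we get $v_0,v_1=O(e^{-\gamma'm})$. On the other hand, pairing (3) with $e^{-\alpha n}$ on $n\ge1$ gives

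$$
u_1=\sum_{n\ge1}e^{-\alpha n}u_nv_n\ge\text{const}\cdot e^{-\alpha m}.
$$

Take $p_n=|u_n|$ and $s_n=\operatorname{sgn}(n)v_n$ for $n\ne0$, with $p_0=t$ and $s_0=0$. By (3),

$$
Q_-(p,2s)=4v_0v_1-4tu_1+(2\cosh\alpha+v_0)t^2 .
$$

The minimum over $t$ is $4v_0v_1-4u_1^2/(2\cosh\alpha+v_0)$, which is negative for large $m$. Since also $L_-Z=0$, the form of $L_-$ is nonpositive on a two-dimensional subspace.

Next consider $K=L_--\tau L_+^{-1}$, first for $W$. By (12), $\langle Z,L_+^{-1}Z\rangle<0$. For $w=tZ+w'$ with $w'\perp Z$, there are constants $c,c'>0$ such that

$$
\langle w,Kw\rangle\ge\tau ct^2-2\tau c'|t|\,\|w'\|+(c-\tau c')\|w'\|^2 .
$$

Fix $\tau>0$ so small that $K$ and $J=L_0-\tau L_0^{-1}$ are both positive definite. We have $K=J^{1/2}(1-S)J^{1/2}$, where

$$
S=J^{-1/2}\big[V_-+\tau L_0^{-1/2}\,C(1-C)^{-1}L_0^{-1/2}\big]J^{-1/2}
$$

is compact with spectrum below $1$. By (14), the corresponding operator for the twisted soliton is $S^{(m)}+o(1)$. Its $K$ is therefore also positive definite for large $m$.

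For the twisted soliton, the self-adjoint operator $E=K^{-1/2}L_+^{-1}K^{-1/2}$ has exactly two negative eigenvalues, counted with multiplicity. On the two-dimensional subspace found above, $\langle w,L_+^{-1}w\rangle\le-\langle w,Kw\rangle/\tau$. By the min-max principle, both negative eigenvalues are at most $-1/\tau$.

A solution of (4) with $\sigma\ne0$ satisfies $Ky=-(\sigma^2+\tau)L_+^{-1}y$. Thus $-1/(\sigma^2+\tau)$ is an eigenvalue of $E$. It is real and cannot lie in $(-1/\tau,0)$. Hence $\sigma^2<0$. ∎

For even solitons, and for twisted solitons with $\alpha\ge\gamma$, the negative directions found above can be taken with parity opposite to that of the soliton. The VK slope does not detect them, and a perturbation that keeps the symmetry of the input does not excite them. This may explain the conclusions of Ref. [12].

To summarize, the array–slab system supports stable site-centered solitons at every power above $P_{\min}$, and $P_{\min}$ vanishes exactly when the SH band edge does not exceed the FF one. Nodeless intersite-centered solitons are never stable. Wherever the odd soliton has a positive power slope, stable twisted solitons exist if and only if $\gamma>\alpha$. The proofs of Theorems 1 and 3 apply unchanged to the fully discrete $\chi^{(2)}$ array, with $c_1,c_2>0$ as its coupling constants. All stability statements here are spectral. Asymmetric nodeless solitons, and tightly bound twisted ones with $\gamma>\alpha$, are not covered.

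---

[1] A. V. Buryak, P. Di Trapani, D. V. Skryabin, and S. Trillo, Phys. Rep. **370**, 63 (2002).

[2] O. Lopes, Electron. J. Differential Equations **2009**, No. 162 (2009).

[3] Y. An, J.-L. Chern, and J. Shi, Trans. Amer. Math. Soc. **370**, 5209 (2018).

[4] R. Chen and J. Wang, arXiv:2612.05010 (2026).

[5] A. C. Yew, Indiana Univ. Math. J. **49**, 1079 (2000).

[6] T. Peschel, U. Peschel, and F. Lederer, Phys. Rev. E **57**, 1127 (1998).

[7] S. Darmanyan, A. Kobyakov, and F. Lederer, Phys. Rev. E **57**, 2344 (1998).

[8] H. Susanto, R. L. Horne, N. Whitaker, and P. G. Kevrekidis, Phys. Rev. A **77**, 033805 (2008).

[9] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[10] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).

[11] R. Parker, P. G. Kevrekidis, and B. Sandstede, Physica D **408**, 132414 (2020).

[12] N. C. Panoiu, R. M. Osgood, Jr., and B. A. Malomed, Opt. Lett. **31**, 1097 (2006).

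[13] N. C. Panoiu, B. A. Malomed, and R. M. Osgood, Jr., Phys. Rev. A **78**, 013801 (2008).

[14] Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. **83**, 247 (2011).

[15] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[16] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[17] T. B. Benjamin, J. L. Bona, and D. K. Bose, Phil. Trans. R. Soc. London A **331**, 195 (1990).

[18] J. P. Albert, Commun. Partial Differential Equations **17**, 1 (1992).

[19] V. I. Petviashvili, Sov. J. Plasma Phys. **2**, 257 (1976).

[20] M. Herrmann, Proc. Roy. Soc. Edinburgh A **140**, 753 (2010).

[21] S. Karlin, *Total Positivity* (Stanford University Press, 1968).
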